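\documentclass[amsmath,amssymb,onecolumn,aps,pre]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Learning by Confusion determines the order of a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it Learning by Confusion} (LbC) method locates a phase transition from the accuracy of a classifier trained on data split at a trial temperature. Richter-Laskowska, Kurpas, and Ma\'ska asked whether the accuracy curve also reveals the order of the transition, and their simulations gave an answer that depended on the model. We prove that, for an optimal classifier, it does so in all three models they studied: the Falicov--Kimball, Potts, and Blume--Capel models. The main result is a sum rule. The inverse square of the error, integrated across a transition, lies between $1/2$ and $16$ times the latent heat, with no assumption on the energy histogram. We also show that on $N$ sites, with latent heat $\ell$ per site, no classifier has an error asymptotically below $2\ln2/(N\ell)$. This value is reached exactly when two phases coexist with equal weights. Coexistence therefore makes an optimal classifier less confused than a critical point does. Both results hold for the Falicov--Kimball model when only the ions are observed. Finally, we derive an $N^{-3/2}$ law for the area under the ROC curve at coexistence, and prove that the plateau proposed as a sign of discontinuity appears at every nonzero coupling on large lattices.
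\end{abstract}

\maketitle

\section{Introduction}

Classifiers trained on raw configurations are now a common tool for mapping phase diagrams \cite{melko}. Among these methods, {\it learning by confusion} (LbC) \cite{confusion} has the advantage that it needs no prior estimate of the transition point. The samples are split at a trial temperature, a classifier is trained to separate the two groups, and the transition is read off from the central maximum of its accuracy. Applications range from classical spin systems to coupled electrons and phonons \cite{leekim,holstein}.

Deciding the order of a transition is harder than locating it. The usual tests look for two peaks in the energy histogram or for a minimum of the energy cumulant \cite{challa}, and neural-network tests have been explored numerically \cite{maskara,shchur}. Richter-Laskowska, Kurpas, and Ma\'ska \cite{rkm} proposed to use the shape of the LbC curve. Their toy model predicts that coexistence lowers the maximum. In their simulations the method told the two kinds of transition apart only weakly for the $q$-state Potts ({\it q}P) and Blume--Capel (BC) models. For the Falicov--Kimball (FK) model at weak coupling they found a wide plateau, which hides the transition temperature and which they proposed as a sign of discontinuity.

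The theory of LbC has so far concentrated on the position of the maximum. Arnold and Sch\"afer \cite{as} derived the optimal classifier, and Arnold {\it et al.} \cite{fisher} bounded a local version of the indicator by the square root of the Fisher information. The closest work is by Issa and Scalettar \cite{is}. They obtained an exact condition for the position of the maximum and showed that it closely follows the maximum of the Fisher information. They also evaluated the error for a Gaussian energy distribution and for an idealized system with two sharp energies. These works do not give a criterion for the order. The thermodynamic analysis of Ref.~\cite{is} also requires the energy to be a function of the observed configuration, which is not the case in the FK model.

In this paper we prove a necessary and sufficient criterion for a latent heat in terms of the LbC curve alone. It rests on a two-sided inequality that holds at every system size and allows unobserved degrees of freedom. We then show that the two-level error of Ref.~\cite{is} is a lower bound for all models and all classifiers, and we determine when it is attained. We also treat the area under the ROC curve (AUC-ROC), the measure used in the simulations of Ref.~\cite{rkm}. All results are analytical.

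Section~\ref{sec:idea} defines the confusion error and Section~\ref{sec:models} introduces the models. Section~\ref{sec:order} states the criterion. Section~\ref{sec:results} describes the peak and the plateau, and Section~\ref{sec:summary} summarizes. The proofs are in the appendices.

\section{The confusion error and phase coexistence}\label{sec:idea}

Consider $N$ sites with finitely many microstates $(x,y)$ and an energy satisfying $|H|\le BN$. The sums below may include positive degeneracy factors. The classifier sees only the snapshot $x$. At inverse temperature $\beta$ we write
\begin{equation}
h_x(\beta)=\ln\sum_y e^{-\beta H(x,y)},\qquad
\psi(\beta)=\ln Z(\beta)=\ln\sum_x e^{h_x(\beta)},\qquad
p_\beta(x)=e^{h_x(\beta)-\psi(\beta)} .
\end{equation}
The mean energy is $E(\beta)=-\psi'(\beta)$. The data are sampled uniformly in $\beta$ from a window $I=[\beta_{\min},\beta_{\max}]\subset(0,\infty)$. We assume that the energy variance at a fixed snapshot is at most extensive,
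\begin{equation}\label{eq:kappa}
0\le h_x''(\beta)\le\kappa N\qquad\text{for all $x$ and }\beta\in I .
\end{equation}
A fully observed classical system has $\kappa=0$.

In statements about $N\to\infty$ we assume that $\psi/N$ converges to a function $\varphi$ for $\beta>0$. This function is convex, so the energy density $e=-\varphi'$ has one-sided limits. The latent heat per site is
\begin{equation}
\ell(\beta)=e(\beta-)-e(\beta+)\ge0 .
\end{equation}
We call a transition at $\beta_c$ discontinuous if $\ell(\beta_c)>0$.

Let $b$ be the trial value of $\beta$. A classifier answers ``$\beta>b$'' with probability $g(x)\in[0,1]$. With $F_g(\beta)=\sum_xg(x)p_\beta(x)$, its error and accuracy are
\begin{equation}
\A_g(b)=\int_{\beta_{\min}}^bF_g\,d\beta+\int_b^{\beta_{\max}}(1-F_g)\,d\beta,
\qquad P_g(b)=1-\frac{\A_g(b)}{|I|}.
\end{equation}
The optimal error \cite{as} is
\begin{equation}
\A(b)=\min_g\A_g(b)=\sum_x\min\left\{\int_{\beta_{\min}}^bp_\beta(x)\,d\beta,\ \int_b^{\beta_{\max}}p_\beta(x)\,d\beta\right\}.
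\end{equation}
We will repeatedly use the bound
\begin{equation}\label{eq:lecam}
\A(b)\ge\int d\tau\sum_x\min\{p_{b-\tau}(x),p_{b+\tau}(x)\}
\ge\frac12\int d\tau\,\frac{Z(b)^2}{Z(b-\tau)Z(b+\tau)},
\end{equation}
where the integrals run over $\tau>0$ with $b\pm\tau\in I$. The second step holds because revealing $y$ can only reduce the overlap, and because of Le Cam's inequality $\sum\min(p,p')\ge\frac12(\sum\sqrt{pp'})^2$ \cite{tsybakov}. The last integrand is at least $e^{-2BN\tau}$, so $\A(b)\ge c/N$ away from the ends of $I$. Throughout, $c$ and $C$ denote positive constants independent of $N$.

\subsection{Continuous phase transitions}

In the toy model of Ref.~\cite{rkm} the classifier recognizes the phase of a sample and nothing else. For a continuous transition the error is then proportional to $|b-\beta_c|$ and vanishes at $\beta_c$. A Gibbs sample, however, also carries information about the temperature within a phase. For Gaussian energy fluctuations of variance $Nv$ one finds $\A\simeq\sqrt{2/(\pi Nv)}$ \cite{is}. Critical fluctuations need not be Gaussian, and we will assume nothing about them.

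\subsection{Discontinuous phase transitions}

For a discontinuous transition, the toy model rounds the cusp into a parabola and leaves a positive error at $\beta_c$. This is the origin of the prediction that coexistence adds confusion. If instead the energy takes only two values separated by $N\ell$, the error at the point of equal weights is $2\ln2/(N\ell)$ \cite{is}. Both calculations postulate two sharply separated phases. A criterion for the order cannot start from this postulate, and it must also exclude false signals at continuous transitions.

\section{Models and methods}\label{sec:models}

The general theorems need only the assumptions of Section~\ref{sec:idea}. We apply them to the three models of Ref.~\cite{rkm} on a periodic $L\times L$ lattice, with $L$ even and $N=L^2$. The existence of $\varphi$ is standard for these models, whose effective interactions have finite range or decay exponentially.

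\subsection{The Falicov--Kimball model}

At half filling the FK Hamiltonian \cite{fk} is
\begin{equation}
H=-t\sum_{\langle i,j\rangle}(c_i^\dagger c_j+c_j^\dagger c_i)+U\sum_i\left(n_i-\tfrac12\right)\left(w_i-\tfrac12\right),\qquad tU\ne0 .
\end{equation}
The snapshot is the ion configuration $x=(w_i)$, with $w_i\in\{0,1\}$. The number of ions may be free or fixed at $N/2$. Let $\mathsf M(x)$ be the one-electron matrix, with hopping $-t$, diagonal $U(w_i-\frac12)$, and eigenvalues $\epsilon_k$. The unobserved variables $y$ are the occupations of its eigenstates, so
\begin{equation}\label{eq:fk}
h_x(\beta)={\rm Tr}\ln\left[2\cosh\frac{\beta\mathsf M(x)}2\right],\qquad
h_x''(\beta)=\sum_k\frac{(\epsilon_k/2)^2}{\cosh^2(\beta\epsilon_k/2)}\le\frac N{2\beta^2}.
\end{equation}
The inequality follows from $\cosh z\ge1+z^2/2\ge\sqrt2|z|$. Thus Eq.~(\ref{eq:kappa}) holds with $\kappa=1/(2\beta_{\min}^2)$.

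\subsection{The $q$-state Potts model}

Here $H=-J\sum_{\langle i,j\rangle}\delta_{s_i,s_j}$, with $J>0$, $q\ge2$, and $\kappa=0$. The latent heat at $\beta_cJ=\ln(1+\sqrt q)$ is zero for $q\le4$ and positive for $q>4$. This was found by Baxter \cite{baxter}. It follows rigorously from Refs.~\cite{dst,dghmt}, by which the free and wired random-cluster measures at $\beta_c$ agree exactly when $q\le4$, and from Theorem~4.63 of Ref.~\cite{grimmett}.

\subsection{The Blume--Capel model}

Here $H=-J\sum_{\langle i,j\rangle}s_is_j+D\sum_is_i^2$, with $s_i\in\{0,\pm1\}$, $J>0$, and arbitrary $D$ \cite{bc}. Again $\kappa=0$.

\subsection{Reading the temperature from one snapshot}

In each of these models a single snapshot determines $\beta$ to within $O(N^{-1/2})$, even at a transition.

\begin{proposition}\label{prop}
For the FK, {\it q}P, and BC models and any window $I$, there is a function $\hat\beta(x)$ such that
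\begin{equation}\label{eq:thermo}
{\rm Prob}_\beta\big(|\hat\beta-\beta|\ge\tau\big)\le Ce^{-cN\tau^2}\qquad\text{for all }\beta\in I,\ \tau>0 .
\end{equation}
Moreover, if $[b-\delta,b+\delta]\subset I'\subset I$, the optimal errors for the two windows satisfy
\begin{equation}\label{eq:local}
0\le\A^{I}(b)-\A^{I'}(b)\le Ce^{-cN\delta^2}.
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:thermo}. For finite-range models, estimates of this kind are known from the theory of pseudolikelihood \cite{besag,comets,chatterjee}. The FK model needs additional arguments, because the effective ion interaction has infinite range and depends nonlinearly on $\beta$, and because the ion number may be fixed.

Equation~(\ref{eq:local}) allows us to shrink the window at negligible cost. Its proof also applies to nonuniform sampling. In particular, sampling uniformly in $T=1/\beta$, as in Ref.~\cite{rkm}, multiplies $\A(b)$ by $b^{-2}[1+o(1)]$.

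\section{Determination of the order of the phase transition}\label{sec:order}

Our main result compares the LbC curve with the change of the mean energy.

\begin{theorem}[Sum rule]\label{thm:sum}
Let $b_1<b_2$ and $\eta>0$ satisfy $[b_1-\eta,b_2+\eta]\subset I$. Then, for every $N$,
\begin{align}
\int_{b_1}^{b_2}\frac{db}{\A(b)^2}&\le16\big[E(b_1-\eta)-E(b_2+\eta)\big]+\frac{32}\eta,\label{eq:upper}\\
\int_{b_1}^{b_2}\frac{db}{\A(b)^2}&\ge\frac12\big[E(b_1+\eta)-E(b_2-\eta)\big]-\frac1\eta-\frac52\kappa N|I| .\label{eq:lower}
\end{align}
The upper bound does not require Eq.~(\ref{eq:kappa}).
\end{theorem}

The proof is in Appendix~\ref{app:sum}. For $\beta_c$ in the interior of $I$, define the weight of the confusion peak by
\begin{equation}
W_+=\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\int_{\beta_c-\delta}^{\beta_c+\delta}\frac{db}{\A(b)^2},
\end{equation}
and define $W_-$ in the same way with $\liminf$. Since $\A=|I|(1-P)$, these weights depend only on the accuracy curve.

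\begin{corollary}[Criterion for the order]\label{cor}
For every model with $\kappa=0$, and for the FK model with only the ions observed,
\begin{equation}\label{eq:criterion}
\tfrac12\,\ell(\beta_c)\le W_-\le W_+\le16\,\ell(\beta_c).
\end{equation}
Hence the transition is discontinuous if and only if the confusion peak has nonzero weight.
\end{corollary}

To derive this, take $b_{1,2}=\beta_c\mp\delta$ and $\eta=\delta/2$. By convexity, all limit points of $E(\beta)/N$ lie between $e(\beta+)$ and $e(\beta-)$. Both energy differences in Theorem~\ref{thm:sum}, divided by $N$, therefore tend to $\ell(\beta_c)$ as $N\to\infty$ and then $\delta\to0$. This gives the upper bound in all cases and the lower bound for $\kappa=0$. For the FK model, apply Eq.~(\ref{eq:lower}) to the window $I'=[\beta_c-2\delta,\beta_c+2\delta]$. Its last term is then $10\kappa\delta$ per site, which vanishes with $\delta$. By Eq.~(\ref{eq:local}) and $\A^{I'}\ge c/N$, the ratio $\A^I/\A^{I'}$ tends to one uniformly on $[b_1,b_2]$, which completes the derivation.

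For the {\it q}P model the weight is thus zero for $q=2,3,4$ and positive for every $q\ge5$, including the weakly discontinuous case $q=5$.

Any trained network has $\A_g\ge\A$, so the upper bounds in Eqs.~(\ref{eq:upper}) and (\ref{eq:criterion}) hold for its expected error too. In the limit of large $N$, an imperfect network can miss a latent heat but cannot report one that is absent. For $\kappa=0$ the proof shows that thresholds on the energy already achieve the lower bound.

\section{Results for the shape of the curve}\label{sec:results}

\subsection{Height and position of the peak}

Let $\beta_c$ be an interior point of $I$ and put $\ell=\ell(\beta_c)$. If $\ell>0$, we call $\beta_N\to\beta_c$ an {\it equal-weight sequence} when the distribution of $H/N$ at $\beta_N$ converges to $\frac12\delta_{e(\beta_c-)}+\frac12\delta_{e(\beta_c+)}$. This is the familiar double-peaked histogram.

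\begin{theorem}\label{thm:peak}
(a) For every sequence $b_N\to\beta_c$,
\begin{equation}\label{eq:limit}
\liminf_{N\to\infty}N\A(b_N)\ge\frac{2\ln2}{\ell},
\end{equation}
where the right-hand side is infinite if $\ell=0$.

Suppose further that $\ell>0$, and that either $\kappa|I|\le\ell/5$ or the model is one of those in Section~\ref{sec:models}.

(b) $N\A(b_N)\to2\ln2/\ell$ if and only if $b_N$ is an equal-weight sequence.

(c) If $\beta_N$ is an equal-weight sequence, then uniformly for bounded $s$,
\begin{equation}\label{eq:shape}
N\ell\,\A\!\left(\beta_N+\frac s{N\ell}\right)\longrightarrow a(s)=2\ln\left[2\cosh\frac s2\right],
\end{equation}
and $W_-=W_+=\ell\int_{-\infty}^\infty a(s)^{-2}ds$. On a closed interval around $\beta_c$ that lies in the interior of $I$ and contains no other discontinuous transition, every maximizer of the accuracy equals $\beta_N+o(1/N)$.
\end{theorem}

The proof is in Appendix~\ref{app:peak}. The function $a(s)$ is quadratic near zero and approaches $|s|$ far from it. It is the exact counterpart of the rounded cusp of Ref.~\cite{rkm}.

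The comparison between the two kinds of transition is, however, opposite to the prediction of the toy model. At two-phase coexistence $N\A$ stays finite, whereas at every continuous transition it diverges. Whenever two phases coexist, the peak gives the transition point, and its height gives the latent heat as $\ell=\lim 2\ln2/(N\A_{\min})$. In the FK model this is the latent heat of the whole system, although the electrons are never observed.

The height alone cannot replace the sum rule. Take $\sqrt N$ independent two-level clusters, with
\begin{equation}
Z=\big[1+e^{(\beta-\beta_c)\ell\sqrt N}\big]^{\sqrt N}.
\end{equation}
The latent heat is $\ell$, but $\psi''\le\ell^2N^{3/2}/4$. The distribution of $H/N$ therefore never separates into two peaks at a finite distance, and Eq.~(\ref{eq:lecam}) gives $\A\ge cN^{-3/4}$. The histogram test and the test that $N\A$ stays bounded both miss this transition, while Corollary~\ref{cor} detects it.

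\subsection{The AUC-ROC}

The AUC-ROC is the probability that a score orders correctly two samples drawn from opposite sides of $b$, with ties counted as one half. For the optimal score we put
\begin{equation}
\Q(b)=(b-\beta_{\min})(\beta_{\max}-b)\,[1-{\rm AUC}(b)] .
\end{equation}
Unlike the peak accuracy, $\Q$ depends on the fluctuations within each phase. We therefore assume the standard two-phase form, uniformly in a neighborhood of $\beta_c$:
\begin{equation}\label{eq:bk}
Z(\beta)=[1+o(1)]\left[q_-e^{N\varphi_-(\beta)}+q_+e^{N\varphi_+(\beta)}\right].
\end{equation}
Here $q_\pm>0$, and the functions $\varphi_\pm$ are twice continuously differentiable. At $\beta_c$ they satisfy $\varphi_+=\varphi_-$, $\varphi_+'-\varphi_-'=\ell>0$, and $v_\pm\equiv\varphi_\pm''>0$.

\begin{theorem}\label{thm:auc}
Assume $\kappa=0$ and Eq.~(\ref{eq:bk}). Then $\beta_N=\beta_c-\ln(q_+/q_-)/(N\ell)$ is an equal-weight sequence, and there is a closed interval $I_0$ around $\beta_c$ with the following properties. For fixed $b\ne\beta_c$ in $I_0$,
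\begin{equation}\label{eq:aucplateau}
N\Q(b)\longrightarrow\frac1{2\varphi''(b)} .
\end{equation}
Uniformly for bounded $s$,
\begin{equation}\label{eq:aucpeak}
N^{3/2}\,\Q\!\left(\beta_N+\frac s{N\ell}\right)\longrightarrow
\frac1{\ell\sqrt\pi}\left[\frac{\ln(1+e^s)}{\sqrt{v_+}}+\frac{\ln(1+e^{-s})}{\sqrt{v_-}}\right].
\end{equation}
Every maximizer of the AUC-ROC on $I_0$ equals $\beta_N+\ln(v_+/v_-)/(2N\ell)+o(1/N)$.
\end{theorem}

The proof is in Appendix~\ref{app:auc}. The exponent $3/2$ has a simple origin. A fraction of order $1/N$ of the samples is in the phase opposite to its label. Each of these is confused with the samples of the same phase taken within a distance of order $N^{-1/2}$ from $\beta_c$.

For the {\it q}P model with sufficiently large $q$, Borgs, Koteck\'y, and Miracle-Sol\'e \cite{bkm} proved Eq.~(\ref{eq:bk}) with $q_-=1$, $q_+=q$, and a relative error exponentially small in $L$. The positivity of $v_\pm$ is checked at the end of Appendix~\ref{app:thermo}. Theorems~\ref{thm:peak}(c) and \ref{thm:auc} therefore hold for this model without further hypotheses.

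\subsection{The plateau}

Use $\hat\beta(x)$ from Proposition~\ref{prop} as the score, and its position relative to $b$ as the classifier. Samples taken at $\beta<\beta'$ can be misordered only if one of the two estimates is off by at least $(\beta'-\beta)/2$. Integrating Eq.~(\ref{eq:thermo}) gives, for all three models and all $b\in I$,
\begin{equation}\label{eq:plateau}
\A(b)\le CN^{-1/2},\qquad\Q(b)\le CN^{-1}.
\end{equation}
The optimal AUC-ROC thus tends to one throughout the interior of the window. For the FK model this holds at every $U\ne0$, including the value $U=4t$ at which Ref.~\cite{rkm} found a continuous transition and no plateau.

This supports the explanation given in Ref.~\cite{rkm} that the network reads the temperature from local patterns. It also shows that a plateau cannot indicate the order independently of lattice size and network. The order is encoded in the rate at which the accuracy approaches one, which is hard to see on a linear scale.

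\section{Summary}\label{sec:summary}

We have proved that the optimal LbC curve determines whether a transition has a latent heat. The criterion is the weight of the peak in $1/\A^2$. It holds for every classical model with a bounded energy density and a thermodynamic limit, and for the half-filled FK model with only the ions observed. At two-phase coexistence the error attains the universal minimum $2\ln2/(N\ell)$ and the peak has a universal shape. The plateau of the AUC-ROC occurs for both kinds of transition.

The results concern expected errors and continuous sampling of the temperature. To resolve the peak in a simulation, the grid must be finer than $1/(N\ell)$ and the test set large enough to measure an error of order $1/N$. We do not claim that the constants $1/2$ and $16$ are optimal, or that a particular training procedure reaches the optimal classifier. Nor do we decide the order of the FK transition at weak coupling. Corollary~\ref{cor} reduces that question to a property of the ion snapshots.

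\appendix

\section{Proof of the sum rule}\label{app:sum}

The form of Theorem~\ref{thm:sum} was suggested by Otelbaev's local averaging of a potential in the theory of one-dimensional Schr\"odinger operators. No result from that theory is used.

{\it Change of variables.} Let $\beta_0$ be the midpoint of $I$ and let $K\ge0$. For real $\theta$ define a probability density on $I$, extended by zero outside, by
\begin{equation}
\rho(\beta)\propto\exp\left[\theta\beta-\psi(\beta)+\tfrac K2(\beta-\beta_0)^2\right].
\end{equation}
Let $m$ be its median and $\bar\beta$ its mean. Put $\rho_*=\rho(m)$ and $d_k=\int|\beta-m|^k\rho\,d\beta$. Since $\partial_\theta\rho=(\beta-\bar\beta)\rho$, differentiating $\int_{\beta<m}\rho=\frac12$ gives
\begin{equation}
\rho_*\frac{dm}{d\theta}=\int_{\beta<m}(\bar\beta-\beta)\rho\,d\beta=\frac{d_1}2 .
\end{equation}
So $m$ increases strictly from $\beta_{\min}$ to $\beta_{\max}$. With $\theta(b)$ the inverse function,
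\begin{equation}\label{eq:change}
\int_{b_1}^{b_2}\frac{db}{\A(b)^2}=\int_{\theta(b_1)}^{\theta(b_2)}\frac{d_1}{2\rho_*\A(m)^2}\,d\theta .
\end{equation}

If $\theta\le\psi'(b-\eta)-K|I|/2-1/\eta$, convexity of $\psi$ gives $(\ln\rho)'\le-1/\eta$ on $[b-\eta,\beta_{\max}]$. Then $\rho(\beta+\eta)\le e^{-1}\rho(\beta)$ there, so the mass above $b$ is at most $e^{-1}<\frac12$ and $m<b$. Together with the mirror argument, this yields
\begin{equation}\label{eq:ends}
\psi'(b-\eta)-\frac{K|I|}2-\frac1\eta\le\theta(b)\le\psi'(b+\eta)+\frac{K|I|}2+\frac1\eta .
\end{equation}

{\it Upper bound.} Take $K=0$, whatever the value of $\kappa$. Then $\rho$ is log-concave. For $\tau\ge0$ let $G_+(\tau)$ be its mass above $m+\tau$ and $G_-(\tau)$ its mass below $m-\tau$. By log-concavity, the ratio
\[
\frac{G_\pm(\tau)}{\rho(m\pm\tau)}=\int_0^\infty\frac{\rho(m\pm(\tau+u))}{\rho(m\pm\tau)}\,du
\]
is nonincreasing on the support of $\rho$. At $\tau=0$ it equals $1/(2\rho_*)$. Hence $\rho(m\pm\tau)\ge2\rho_*G_\pm(\tau)$, which has two consequences:
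\begin{gather}
d_1=\int_0^\infty(G_++G_-)\,d\tau\le\frac1{2\rho_*},\\
\rho(m+\tau)\rho(m-\tau)\ge\rho_*\big[G_+\rho(m-\tau)+G_-\rho(m+\tau)\big]=-\rho_*\,(G_+G_-)' .
\end{gather}
At $b=m$, the last integrand in Eq.~(\ref{eq:lecam}) equals $\rho(m+\tau)\rho(m-\tau)/\rho_*^2$. Since $G_+(0)G_-(0)=\frac14$, we get $\A(m)\ge1/(8\rho_*)$. The integrand on the right of Eq.~(\ref{eq:change}) is therefore at most $16$, and Eq.~(\ref{eq:ends}) gives Eq.~(\ref{eq:upper}).

{\it Lower bound.} Take $K=\kappa N$. Consider the classifier with $g(x)=1$ if $h_x'(m)>\zeta$ and $g(x)=0$ otherwise. If it misclassifies $x$ at $\beta$, then $h_x'(m)(\beta-m)\le\zeta(\beta-m)$. By Eq.~(\ref{eq:kappa}) and Taylor's formula,
\begin{equation}\label{eq:wrong}
p_\beta(x)\le p_m(x)\exp\left[\zeta(\beta-m)+\tfrac K2(\beta-m)^2-\psi(\beta)+\psi(m)\right].
\end{equation}
For $\zeta=\theta+K(m-\beta_0)$ the exponential equals $\rho(\beta)/\rho_*$. Each $x$ is misclassified on only one side of $m$, and that side has $\rho$-mass $\frac12$. Summing over $x$ gives $\A(m)\le1/(2\rho_*)$. The integrand on the right of Eq.~(\ref{eq:change}) is therefore at least $2\rho_*d_1$.

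The density $\rho$ need not be log-concave now, but $\omega(\beta)=\rho(\beta)e^{-K(\beta-m)^2/2}$ is. Thus $\omega(m+\tau)\le\rho_*e^{\lambda\tau}$ for some $\lambda$ and all real $\tau$. Since $e^{-z}\ge1-z$, the mass of $\omega$ on each side of $m$ is at least $\mu=\frac12\max(1-Kd_2,0)$. For $u<\mu$ let $\tau_\pm(u)$ be the distances from $m$, to the right and to the left, within which $\omega$ has mass $u$. The exponential bound gives $\tau_\pm(u)\ge\pm\lambda^{-1}\ln(1\pm\lambda u/\rho_*)$, so
\[
\tau_+(u)+\tau_-(u)\ge\frac2\lambda\,{\rm artanh}\frac{\lambda u}{\rho_*}\ge\frac{2u}{\rho_*},
\]
with $\lambda=0$ understood as a limit. As $\omega\le\rho$, it follows that $d_1\ge\int_0^\mu(\tau_++\tau_-)\,du\ge\mu^2/\rho_*$. Hence
\begin{equation}
2\rho_*d_1\ge2\mu^2\ge\tfrac12-Kd_2 .
\end{equation}
The median lies within one standard deviation of the mean, so $d_2\le2\,{\rm Var}_\rho\,\beta=2\,d\bar\beta/d\theta$. Because $\bar\beta$ stays in $I$, we have $\int d_2\,d\theta\le2|I|$. The integral (\ref{eq:change}) is thus at least $\frac12[\theta(b_2)-\theta(b_1)]-2K|I|$, and Eq.~(\ref{eq:ends}) gives Eq.~(\ref{eq:lower}).

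\section{Finite-size scaling of the peak}\label{app:peak}

We prove Theorem~\ref{thm:peak}. Write $S=-H$, $\sigma_\pm=\varphi'(\beta_c\pm)$, $\sigma_0=(\sigma_++\sigma_-)/2$, and $f(s)=1/(1+e^{-s})$. Note that $\sigma_+-\sigma_-=\ell$.

{\it Part (a).} Let $g$ be the optimal classifier at $b_N$. Split the distribution of $S/N$ at $b_N$ into two parts, weighted by $g(x)$ and by $1-g(x)$. Their supports are bounded, so any subsequence has a further subsequence along which they converge weakly, to $\nu_1$ and $\nu_0$ respectively. For $\sigma>\sigma_+$ and small fixed $\tau>0$,
\[
{\rm Prob}_{b_N}(S\ge N\sigma)\le e^{\psi(b_N+\tau)-\psi(b_N)-N\tau\sigma}\to0,
\]
and similarly below $\sigma_-$. Hence $\nu_0$ and $\nu_1$ are supported in $[\sigma_-,\sigma_+]$. Reweighting gives
\[
F_g(b_N+u/N)\to F(u)=\frac{\int e^{u\sigma}d\nu_1}{\int e^{u\sigma}d(\nu_0+\nu_1)},
\]
and by Fatou's lemma, along this subsequence,
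\begin{equation}\label{eq:fatou}
\liminf N\A(b_N)\ge\int_{-\infty}^0F\,du+\int_0^\infty(1-F)\,du .
\end{equation}
Put $p=F(0)$. If $\ell=0$ or $p\in\{0,1\}$, then $F$ is constant and the right-hand side is infinite. Otherwise, the derivative of $\ln[F/(1-F)]$ is the difference of the means of the reweighted $\nu_1$ and $\nu_0$, so it is at most $\ell$. Comparing $F$ with the curve $f(\ell u+\ln[p/(1-p)])$, we find
\begin{equation}\label{eq:logistic}
\int_{-\infty}^0F\,du+\int_0^\infty(1-F)\,du\ge-\frac{\ln(1-p)+\ln p}{\ell}\ge\frac{2\ln2}\ell .
\end{equation}

{\it Necessity in (b).} Equality throughout Eq.~(\ref{eq:logistic}) requires $p=\frac12$ and a difference of means equal to $\ell$. This forces $\nu_1=\frac12\delta_{\sigma_+}$ and $\nu_0=\frac12\delta_{\sigma_-}$. If $N\A(b_N)\to2\ln2/\ell$, this holds for every subsequential limit, so $b_N$ is an equal-weight sequence.

{\it Equation (\ref{eq:shape}) and sufficiency in (b).} By Eq.~(\ref{eq:local}) we may assume $\kappa|I|\le\ell/5$. At $b_N=\beta_N+s/(N\ell)$, reweighting shows that the distribution of $S/N$ tends to $[1-f(s)]\delta_{\sigma_-}+f(s)\delta_{\sigma_+}$. The right-hand side of Eq.~(\ref{eq:fatou}) is finite only if $F(-\infty)=0$ and $F(\infty)=1$, that is, only if $\nu_1$ is exactly the upper atom. It then equals $[\ln(1+e^s)+\ln(1+e^{-s})]/\ell=a(s)/\ell$. This is the required lower bound.

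For the upper bound let $g(x)=1$ if $h_x'(\beta_N)>N\sigma_0$ and $g(x)=0$ otherwise. Put $\beta=\beta_N+s'/(N\ell)$. Given $x$, the variable $S$ has mean $h_x'(\beta)=h_x'(\beta_N)+O(1)$ and variance at most $\kappa N$. So $h_x'(\beta_N)/N$ has the same limiting distribution as $S/N$, and $F_g(\beta)\to f(s')$.

To control large $|s'|$, consider the convex function $\Gamma(\beta)=\psi(\beta)-\psi(\beta_N)-N\sigma_0(\beta-\beta_N)$. It vanishes at $s'=0$ and tends to $\ln\cosh1>2/5$ at $s'=\pm2$. For large $N$ it follows that $\Gamma\ge|s'|/5$ whenever $|s'|\ge2$. Also $\kappa N(\beta-\beta_N)^2/2\le|s'|/10$ on $I$. Equation~(\ref{eq:wrong}), with $m=\beta_N$ and $\zeta=N\sigma_0$, now gives
\begin{equation}\label{eq:tails}
F_g\le e^{-|s'|/10}\quad(s'\le-2),\qquad1-F_g\le e^{-|s'|/10}\quad(s'\ge2).
\end{equation}
By dominated convergence, $N\ell\A_g(b_N)\to a(s)$. This proves Eq.~(\ref{eq:shape}). The convergence is locally uniform because $|\A(b)-\A(b')|\le|b-b'|$. The case $s=0$ completes (b).

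{\it Weight.} The region $|b-\beta_N|\le R/(N\ell)$ contributes $\ell\int_{-R}^Ra^{-2}ds$ to $W_\pm$. Apply Eq.~(\ref{eq:upper}) to each of the two remaining intervals, with $\eta=R/(2N\ell)$. As $N\to\infty$ and then $\delta\to0$, each contributes at most $16\ell f(-R/2)+64\ell/R$. This vanishes as $R\to\infty$.

{\it Position.} Maximizers $b_N$ of the accuracy satisfy $\limsup N\A(b_N)\le2\ln2/\ell$. Part (a), applied at each limit point of $b_N$, shows that $b_N\to\beta_c$ and that $N\A(b_N)\to2\ln2/\ell$. By (b), $b_N$ is an equal-weight sequence. The probability of $S>N\sigma_0$ increases with $\beta$, tends to $\frac12$ at $b_N$, and tends to $f(s)$ at $\beta_N+s/(N\ell)$. Hence $N(b_N-\beta_N)\to0$.

\section{Finite-size scaling of the AUC-ROC}\label{app:auc}

We prove Theorem~\ref{thm:auc}, keeping the notation of Appendix~\ref{app:peak}. By Eq.~(\ref{eq:bk}), $Z(\beta_N+u/N)/Z(\beta_N)\to\frac12(e^{u\sigma_-}+e^{u\sigma_+})$, so $\beta_N$ is an equal-weight sequence. Shrink the neighborhood in Eq.~(\ref{eq:bk}) so that $\varphi_+'-\varphi_-'$ and $\varphi_\pm''$ stay between positive constants, and choose $I_0$ in its interior and in the interior of $I$.

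The likelihood ratio of the two classes increases with $S$, so $S$ is an optimal score by the Neyman--Pearson lemma. For independent samples $S$ and $S'$ taken at $\beta$ and $\beta'$,
\[
\Q(b)=\int_{\beta_{\min}}^bd\beta\int_b^{\beta_{\max}}d\beta'\,\mathcal R(\beta,\beta'),\qquad
\mathcal R={\rm Prob}(S>S')+\tfrac12{\rm Prob}(S=S').
\]
Markov's inequality for $e^{(\beta'-\beta)(S-S')/2}$ gives
\begin{equation}\label{eq:chernoff}
{\rm Prob}(S\ge S')\le\mathcal B(\beta,\beta')\equiv\frac{Z\big((\beta+\beta')/2\big)^2}{Z(\beta)Z(\beta')} .
\end{equation}
Suppose that $\beta$ and $\beta'$ lie in the chosen neighborhood and on the same side of $\beta_N$, up to $O(1/N)$. A single term of Eq.~(\ref{eq:bk}) then gives $Z$ up to a bounded factor, and
\begin{equation}\label{eq:gauss}
ce^{-CN(\beta'-\beta)^2}\le\mathcal B(\beta,\beta')\le Ce^{-cN(\beta'-\beta)^2}.
\end{equation}
The probability in Eq.~(\ref{eq:chernoff}) decreases when $\beta$ is lowered or $\beta'$ is raised. Since $I$ is bounded, its Gaussian upper bound extends, with a smaller $c$, to the distant pairs needed below.

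{\it Away from the transition.} Fix $b\ne\beta_c$ in $I_0$ and put $v=\varphi''(b)$. At $\beta=b+\tau/\sqrt N$, Eq.~(\ref{eq:bk}) shows that the moment generating function of $[S-N\varphi'(b)]/\sqrt N$ converges to that of a Gaussian with mean $v\tau$ and variance $v$. With $\Phi$ the standard normal distribution function, dominated convergence gives
\[
N\Q(b)\to\int_0^\infty\!\!\int_0^\infty\Phi\big(-(\tau+\tau')\sqrt{v/2}\big)\,d\tau\,d\tau'=\frac1{2v}.
\]

{\it At the transition.} Let $b=\beta_N+s_N/(N\ell)$ with $s_N\to s$. If $S\ge S'$, then $S>N\sigma_0$ or $S'\le N\sigma_0$. Let $\mathcal R_+$ and $\mathcal R_-$ be the contributions to $\mathcal R$ from these two events. Then
\[
\mathcal R=\mathcal R_++\mathcal R_--{\rm Prob}(S>N\sigma_0)\,{\rm Prob}(S'\le N\sigma_0).
\]
By Eq.~(\ref{eq:tails}), the last term integrates to $O(N^{-2})$.

To evaluate $\mathcal R_+$, put $\beta=\beta_N+s'/(N\ell)$, $\beta'=b+\tau/\sqrt N$ with $\tau>0$, and $X=(S-N\sigma_+)/\sqrt N$. For $\lambda>0$, Eq.~(\ref{eq:bk}) gives
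\[
\langle e^{\lambda X}\rangle_\beta=e^{-\lambda\sqrt N\sigma_+}\frac{Z(\beta+\lambda/\sqrt N)}{Z(\beta)}\to f(s')\,e^{v_+\lambda^2/2}.
\]
The event $S\le N\sigma_0$ contributes at most $e^{-\lambda\ell\sqrt N/2}$ to this average, and the probability of its complement tends to $f(s')$. Conditionally on $S>N\sigma_0$, the moment generating function of $X$ therefore tends to $e^{v_+\lambda^2/2}$ for all $\lambda>0$. Convergence on an open interval to the generating function of a probability distribution implies weak convergence, even if the interval excludes zero \cite{mrs}. So $X$ is conditionally Gaussian in the limit, with mean zero and variance $v_+$. In the same way, $(S'-N\sigma_+)/\sqrt N$ becomes Gaussian with mean $v_+\tau$ and variance $v_+$. Hence
\[
\mathcal R_+\to f(s')\,\Phi\big(-\tau\sqrt{v_+/2}\big).
\]

The conditional distribution of $S$ given $S>N\sigma_0$ increases stochastically with $\beta$. For $\beta\le b$ we thus have
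\[
\mathcal R_+\le{\rm Prob}_\beta(S>N\sigma_0)\,\frac{{\rm Prob}_{b,\beta'}(S\ge S')}{{\rm Prob}_b(S>N\sigma_0)}\le Ce^{-|s'|/10}e^{-c\tau^2}.
\]
Dominated convergence gives
\[
N^{3/2}\iint\mathcal R_+\to\frac1\ell\int_{-\infty}^sf(s')\,ds'\int_0^\infty\Phi\big(-\tau\sqrt{v_+/2}\big)\,d\tau=\frac{\ln(1+e^s)}{\ell\sqrt{\pi v_+}} .
\]
The term $\mathcal R_-$ is the mirror image. This proves Eq.~(\ref{eq:aucpeak}), locally uniformly because $s_N\to s$ was arbitrary.

{\it Position.} The product $p_\beta\otimes p_{\beta'}$ dominates the product of two copies of $\min(p_\beta,p_{\beta'})$. By symmetry, half of the mass of the latter is misordered. Le Cam's inequality then gives $\mathcal R\ge\mathcal B^2/8$. If $b\in I_0$ and $b\ge\beta_N+R/(N\ell)$, integrate over $b-R/(N\ell)\le\beta\le b\le\beta'\le b+N^{-1/2}$. For large $N$, Eq.~(\ref{eq:gauss}) gives $\Q(b)\ge cRN^{-3/2}$ with $c$ independent of $R$. The same holds on the other side of $\beta_N$. The maximizers therefore have bounded $s$, and they converge to the unique minimum of Eq.~(\ref{eq:aucpeak}), which is at $e^s=\sqrt{v_+/v_-}$.

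\section{Local patterns as a thermometer}\label{app:thermo}

We prove Proposition~\ref{prop} by comparing the frequencies of two local patterns. This follows the idea of pseudolikelihood \cite{besag,comets}. The concentration argument in Step 3 follows Chatterjee \cite{chatterjee}, and the concavity argument in Step 2 is the mechanism behind the checkerboard order of Kennedy and Lieb \cite{kl}.

{\it Step 1: locality.} In all three models
\begin{equation}\label{eq:expansion}
h_x(\beta)=\sum_i\sum_{n\ge0}a_n(\beta)\chi_{i,n}(x),\qquad|a_n|+|a_n'|\le Ce^{-cn}\ \text{ on }I,
\end{equation}
where $|\chi_{i,n}|\le1$ and $\chi_{i,n}$ depends only on the sites within distance $n$ of $i$. For the {\it q}P and BC models only $n=1$ is needed. For the FK model put $R_0=4|t|+|U|/2\ge\|\mathsf M\|$. The function $z\mapsto\ln[2\cosh(\beta R_0z/2)]$ and its $\beta$-derivative are analytic and bounded in a fixed complex neighborhood of $[-1,1]$, uniformly in $\beta\in I$. Their coefficients in the Chebyshev polynomials $T_n$ therefore decay exponentially. Equation~(\ref{eq:expansion}) follows with $\chi_{i,n}=\langle i|T_n(\mathsf M/R_0)|i\rangle$.

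{\it Step 2: two patterns.} We choose patterns $\alpha$ and $\alpha'$ on an $r\times r$ block, with $r$ even. For the spin models, $\alpha$ is uniform and $\alpha'$ is a checkerboard of two spin values, with only $\pm1$ used in the BC model. For the FK model, $\alpha$ is the checkerboard, and $\alpha'$ has one half full and the other half empty. Both contain $r^2/2$ ions.

Let $\Lambda(\beta;x)$ be the value of $h_x(\beta)$ with $\alpha$ in the block, minus its value with $\alpha'$ in the block. In Eq.~(\ref{eq:expansion}), the terms whose range misses the block cancel. Those whose range lies inside one half of the block take their infinite-lattice values. At most $C(n+1)(r+n)$ sites $i$ remain for each $n$. Hence, uniformly in $\beta\in I$ and in the surrounding configuration,
\[
\partial_\beta\Lambda=r^2\Delta(\beta)+O(r).
\]
Here $\Delta=2J$ for the {\it q}P model and $\Delta=4J$ for the BC model. For the FK model $h_x'={\rm Tr}\,\Xi(\mathsf M^2)$, where
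\[
\Xi(z)=\frac{\sqrt z}2\tanh\frac{\beta\sqrt z}2=\frac2\beta\sum_{n\ge0}\frac z{z+(2n+1)^2\pi^2/\beta^2}
\]
is strictly concave for $z\ge0$. On the checkerboard the hopping anticommutes with the potential. With $\epsilon_{\bf k}=-2t(\cos k_1+\cos k_2)$, this gives
\[
\Delta=\int\frac{d^2k}{(2\pi)^2}\left[\Xi\big(\epsilon_{\bf k}^2+\tfrac{U^2}4\big)-\tfrac12\Xi\big((\epsilon_{\bf k}+\tfrac U2)^2\big)-\tfrac12\Xi\big((\epsilon_{\bf k}-\tfrac U2)^2\big)\right].
\]
The first argument is the average of the other two, so $\Delta>0$ when $tU\ne0$. Since $\Delta$ is continuous on $I$, we can fix $r$ so that $\partial_\beta\Lambda\ge1$ always. For this $r$ we also have $|\Lambda|\le C$.

{\it Step 3: the estimator.} Place $\lfloor L/r\rfloor^2$ disjoint blocks on the lattice. Let $x_j$ be the pattern in block $j$, and define
\[
Y(\beta)=\sum_jY_j,\qquad Y_j={\bf 1}[x_j=\alpha]-{\bf 1}[x_j=\alpha']\,e^{\Lambda_j(\beta;x)} .
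\]
Let $x^{(j)}$ be $x$ with block $j$ replaced by $\alpha'$. The factor $e^{\Lambda_j}$ is the ratio of the Gibbs weights of the two patterns, so for any function $G$,
\[
\langle Y_jG\rangle_\beta=\big\langle{\bf 1}[x_j=\alpha]\,[G(x)-G(x^{(j)})]\big\rangle_\beta .
\]
This also holds at fixed ion number, which the replacement preserves.

By Step 1, changing block $j$ changes $\Lambda_k$ by an amount exponentially small in the distance between the blocks. Hence it changes $Y$ by at most $C$. Taking $G=e^{\lambda Y}$ with $|\lambda|\le1$ gives $|\langle Ye^{\lambda Y}\rangle|\le CN|\lambda|\langle e^{\lambda Y}\rangle$, and integration gives $\langle e^{\lambda Y}\rangle\le e^{CN\lambda^2/2}$. Since $|Y|\le CN$, Markov's inequality yields
\begin{equation}\label{eq:Y}
{\rm Prob}_\beta\big(|Y(\beta)|\ge u\big)\le2e^{-cu^2/N}\qquad\text{for all }u>0 .
\end{equation}
Let $\hat\beta$ minimize $|Y|$ over $I$, and let $n'$ be the number of blocks that show $\alpha'$. By Step 2, $\partial_\beta Y\le-cn'$. Therefore $cn'|\hat\beta-\beta|\le|Y(\hat\beta)-Y(\beta)|\le2|Y(\beta)|$. As only $\tau\le|I|$ matters, Eq.~(\ref{eq:thermo}) follows from Eq.~(\ref{eq:Y}) once we show that
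\begin{equation}\label{eq:count}
{\rm Prob}_\beta(n'<cN)\le Ce^{-cN}.
\end{equation}

{\it Step 4: counting patterns.} Without a constraint on the particle number, Step 1 shows that each block equals $\alpha'$ with conditional probability at least some $p_0>0$, given all other sites. So $n'$ stochastically dominates a binomial variable, and Eq.~(\ref{eq:count}) follows.

Now fix the ion number at $N/2$. Let $\xi_j\in[-\frac12,\frac12]$ be the ion density in block $j$ minus $\frac12$. The average of the $\xi_j$ is $O(1/L)$. Call a pair of blocks good if $|\xi_j+\xi_k|\le\frac12$. The ions of a good pair can be rearranged so that one of its blocks shows $\alpha'$.

For large $L$, at least one tenth of all pairs are good in every configuration. Indeed, if a third of the blocks have $|\xi|\le\frac14$, any two of them form a good pair. Otherwise a third have $\xi>\frac14$, or a third have $\xi<-\frac14$. A fraction at least $\frac16-o(1)$ then has the opposite sign, and blocks of opposite signs form good pairs. In both cases the fraction of good pairs is at least $\frac19-o(1)$.

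Match the blocks into pairs uniformly at random, leaving one out if necessary. Call the matching successful if at least $1/20$ of its pairs are good. For every configuration this has probability at least $1/20$. For a fixed matching, condition on the ion number of each pair, which determines the good pairs. Given all other sites, each good pair contains $\alpha'$ with conditional probability bounded below by a positive constant. By the binomial comparison, the probability that the matching is successful and $n'<cN$ is at most $e^{-cN}$. Averaging over matchings gives ${\rm Prob}_\beta(n'<cN)\le20e^{-cN}$, which is Eq.~(\ref{eq:count}).

{\it Step 5: changing the window.} The first inequality in Eq.~(\ref{eq:local}) is immediate from the definition. For the second, classify by the sign of $\hat\beta-b$ when $|\hat\beta-b|>\delta/2$, and use the optimal classifier for $I'$ otherwise. An error that is not already counted in $\A^{I'}(b)$ requires $|\hat\beta-\beta|\ge\delta/2$. Equation~(\ref{eq:thermo}) then completes the proof.

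Finally, Eq.~(\ref{eq:thermo}) implies $\sum_x\min(p_\beta,p_{\beta'})\le Ce^{-cN(\beta-\beta')^2}$. For $\kappa=0$, Le Cam's inequality turns this into $\varphi(\beta)+\varphi(\beta')-2\varphi\big((\beta+\beta')/2\big)\ge c(\beta-\beta')^2$. This gives the positivity of $v_\pm$ used for the {\it q}P model in Section~\ref{sec:results}.

\end{document}
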